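\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{notation}[defn]{Notation}
\newtheorem{recoll}[defn]{Recollection}
\newtheorem{exmpl}[defn]{Example}
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\SHet}{\mathcal{SH}_{\et}}
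\newcommand{\D}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\KMW}{K^{\mathrm{MW}}}
\newcommand{\KM}{K^{\mathrm{M}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sq}{Sq}

\title{The order of nilpotence of \texorpdfstring{$\eta$}{eta} in étale motivic spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, over every field, which powers of the Hopf map $\eta$ vanish in étale motivic spectra. The answer is a condition on sums of squares. For instance, in characteristic different from $2$, the map $\eta^4$ is null over $k$ if and only if $-1$ is a sum of four squares in $k(\sqrt2)$. Over a quasi-compact quasi-separated scheme, $\eta$ is nilpotent if and only if no residue field is formally real. We also give the optimal bound for its order in terms of the number of squares needed to write $-1$. These results sharpen the weak nilpotence theorem of Mattis and Tubach. Their conjecture that $\eta^4=0$ holds over $\Z[i]$ and fails over $\Z$.
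\end{abstract}

\tableofcontents

\section*{Introduction}

The Hopf class of stable homotopy theory satisfies $\eta_{\mathrm{top}}^3\neq0$ and $\eta_{\mathrm{top}}^4=0$. Its algebraic counterpart $\eta\colon\Gm\to\S$ comes from the projection $\mathbb A^2\setminus\{0\}\to\mathbb P^1$. By the work of Morel \cite{Mor12}, no power of $\eta$ vanishes in the stable motivic category $\SH(S)$ of a nonempty scheme.

Mattis and Tubach \cite{MT} studied $\eta$ in the hypercomplete étale category $\SHet(S)$. Their main theorem says that it is always \emph{weakly} nilpotent there, meaning that $\S[\eta^{-1}]=0$. They also show that $\eta=0$ if all points of $S$ have characteristic $2$, and that $\eta^3\ne0$ otherwise. They prove $\eta^4=0$ over fields with $\mathrm{cd}_2\leqslant1$ and bounded $\mathrm{cd}_p$, and over a finite flat cover of any scheme. They conjecture that $\eta^4=0$ over every scheme \cite[Conjecture 3.9]{MT}, and discuss $\Z[i]$ and $\Q(i)$ as open cases.

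We compute the exact order of nilpotence over every field. The \emph{level} $s(k)$ of a field is the least number of squares with sum $-1$. It is infinite if $k$ is formally real, and a power of $2$ otherwise. For $n\geqslant1$ put
\[
\varphi(n)=\begin{cases}n-1&\text{if }4\mid n,\\ 4\lfloor n/4\rfloor&\text{if }4\nmid n,\end{cases}
\qquad\qquad k^{(n)}=k(\zeta+\zeta^{-1}),
\]
where $\zeta$ is a root of unity of order $2^{v_2(n)+1}$. Thus $k^{(n)}=k$ if $4\nmid n$, and $k^{(4)}=k(\sqrt2)$.

\begin{introthm}[Theorem \ref{thm:main}]\label{A}
Let $k$ be a field of characteristic different from $2$, and let $n\geqslant1$. Then
\[
\eta^n=0\text{ in }\SHet(k)\quad\Longleftrightarrow\quad s(k^{(n)})<2^{\varphi(n)}.
\]
In particular, $\eta^4=0$ if and only if $-1$ is a sum of four squares in $k(\sqrt2)$.
\end{introthm}

If $s(k)=2^t$, the least $n$ with $\eta^n=0$ is therefore as follows.
\begin{center}
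\begin{tabular}{l|c}
condition on $k$ & order of $\eta$\\ \hline
$4j\leqslant t\leqslant 4j+2$ & $4j+4$\\
$t=4j+3$ and $s(k^{(4j+4)})<s(k)$ & $4j+4$\\
$t=4j+3$ and $s(k^{(4j+4)})=s(k)$ & $4j+5$
\end{tabular}
\end{center}
So the conjecture already fails for some fields of level $8$, and no exponent works for all fields of finite level. For schemes, the admissible number of squares is linear in $n$ rather than exponential.

\begin{introthm}[Theorem \ref{thm:schemes} and Corollary \ref{cor:sharp}]\label{B}
Let $n\geqslant4$. If $-1$ is a sum of $\varphi(n)$ squares in $\mathcal O(S)$, then $\eta^n=0$ in $\SHet(S)$. For every such $n$, the statement becomes false if $\varphi(n)$ is replaced by $\varphi(n)+1$.
\end{introthm}

For example, $\eta^4=0$ whenever $-1$ is a sum of three squares, and in particular over every $\Z[i]$-scheme. We also obtain the precise range in which weak nilpotence can be improved to nilpotence.

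\begin{introcor}[Corollary \ref{cor:qcqs}]\label{C}
Let $S$ be quasi-compact and quasi-separated. Then $\eta$ is nilpotent in $\SHet(S)$ if and only if no residue field of $S$ is formally real.
\end{introcor}

Hence no power of $\eta$ vanishes over $\Z$, $\Q$ or $\R$. This is compatible with weak nilpotence because the unit is not compact over these bases.

The function $\varphi$ is known from equivariant topology. Guillou and Isaksen \cite[Theorem 1.1]{GI} show that the $n$-th power of the $C_2$-equivariant Hopf map is divisible exactly $\varphi(n)$ times by the Euler class $\rho$. Their theorem recovers results of Bredon and Landweber \cite{Lan} and of Mahowald and Ravenel \cite{MR}. The case of the base field $\R$ is essentially contained in this work, and our Proposition \ref{prop:real} is a variant of Landweber's $K$-theoretic argument. Our contribution is the passage to arithmetic bases and arbitrary fields. For this we use the idea of Dwyer and Friedlander \cite{DF} that $\Spec\Z[1/2]$ is $2$-adically a wedge of $\R\mathbb P^\infty$ and a circle, which Bachmann and {\O}stv{\ae}r \cite{BO} brought to motivic spectra. In a related direction, Bachmann, Burklund and Xu \cite{BBX} compute the motivic stable stems of a large class of fields.

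The proof has three parts. In Section \ref{sec:nil}, the Adams vanishing line gives a factorization $\eta^n=\rho^{\varphi(n)}x_n$ over $\Z[1/2]$, from which most of the vanishing statements follow. In Section \ref{sec:non}, an obstruction argument in cellular motivic spectra shows that nonvanishing over an arbitrary field can be tested on real closed fields and one field with Galois group $\Z_2$. Section \ref{sec:crit} treats the second row of the table, using Voevodsky's method of \v{C}ech simplicial schemes and Steenrod operations \cite{V2}.

\section{Recollections on étale motivic spectra}

\begin{notation}
Put $\D(X)=\SHet(X)^\wedge_2$. By rigidity (\cite{Bac}, \cite[Theorem 2.5]{MT}), this is the category of $2$-complete étale hypersheaves of spectra on $X[1/2]$. Ordinary spectra are implicitly $2$-completed and regarded as constant objects of $\D(X)$. For $P\in\D(X)$ and an $X$-scheme $Y$, we write
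\[
P\{w\}=\Gm^{\otimes w}\otimes P,\qquad P(Y)=\pi_0\RG(Y,P),\qquad H^*(Y)=H^*_{\et}(Y[1/2],\F_2).
\]
Thus $\eta^n$ defines an element of $\S\{-n\}(X)$. We have $(\Z/2^a)\{1\}\simeq\Sigma\mu_{2^a}$, so that $\F_2\{w\}(Y)=H^w(Y)$. An object is \emph{$r$-connective} if its homotopy sheaves vanish in degrees less than $r$.
\end{notation}

\begin{defn}
A sheaf of abelian groups is \emph{unipotent} if it is a finite iterated extension of copies of the constant sheaf $\F_2$. A hypersheaf of spectra is \emph{unipotent} if it is bounded below and its homotopy sheaves are unipotent.
\end{defn}

Hypersheaves on schemes essentially of finite type over $\Z[1/2]$ or $\R$ are Postnikov complete \cite[Lemma 2.16]{Bac}. A unipotent sheaf $P$ on such a scheme is therefore $2$-complete, and $P\{w\}$ is unipotent with $\pi_i(P\{w\})=(\pi_{i-w}P)(w)$. The same holds for bounded unipotent sheaves on any $\Z[1/2]$-scheme.

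The second part of the next lemma follows the fracture square argument of \cite[Proposition 3.5]{MT}.

\begin{lem}\label{lem:reduce}
Let $X$ be a scheme and $n\geqslant1$.
\begin{enumerate}
\item The map $(\tau_{\geqslant1}\S)\{-n\}\to\S\{-n\}$ in $\D(X)$ induces isomorphisms on $\pi_i\RG(X,-)$ for $i\geqslant0$.
\item Suppose that $X$ is affine and essentially of finite type over $\Z$, and that $-1$ is a sum of squares on $X$. If $\eta^n=0$ in $\D(X)$, then $\eta^n=0$ in $\SHet(X)$.
\end{enumerate}
\end{lem}
\begin{proof}
The cofiber in (1) is $\Sigma^{-n}\Z_2(-n)$, whose sections have homotopy only in degrees at most $-n$.

In (2), the residue fields of $X$ are finitely generated, of bounded transcendence degree, and not formally real. Their cohomological dimensions are thus bounded. Hence $X[1/2]$ has finite $2$-cohomological dimension, and $\Gm^{\otimes n}$ is compact in $\SHet(X)$ \cite[Lemma 2.4]{MT}. Let $M$ be the spectrum of maps $\Gm^{\otimes n}\to\S$ in $\SHet(X)$. By (1) and the descent spectral sequence, $\pi_1(M^\wedge_2)$ is killed by a power of $2$. The fracture square then shows that $\pi_0M\to\pi_0(M^\wedge_2)\oplus\pi_0M[1/2]$ is injective. The class $\eta^n$ vanishes in the second summand by compactness and \cite[Lemma 3.4]{MT}.
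\end{proof}

\begin{recoll}\label{rec:MW}
A unit $a$ defines a map $[a]\colon\S\to\Gm$. Put $\rho=[-1]$ and $h=2+\rho\eta$. Let $k$ be a field of characteristic $0$. Then $[\S,\Gm^{\otimes d}]_{\SH(k)}=\KMW_d(k)$ by \cite{Mor12}, so $\KMW_*(k)$ acts on $P\{*\}(k)$. In this ring $h$ is the hyperbolic plane, $[a^2]=h[a]$ and $h\rho=0$. By \cite{Mor04,OVV,V2},
\[
\KMW_d(k)/h\cong I^d(k),\qquad \KMW_*(k)/(\eta,h)\cong H^*(k).
\]
Here $I(k)$ is the fundamental ideal of the Witt ring, and $\eta$ acts on $\KMW_*(k)/h$ by the inclusions $I^{d+1}\subset I^d$. The following conditions are equivalent: $s(k)<2^r$; the class $\rho^r$ vanishes modulo $h$; the class $\rho^r$ vanishes in $H^r(k)$.

A finite étale algebra $k'/k$ gives transfer maps $\tr$ on every theory represented in $\SH(k)$. They satisfy base change and the projection formula, and they are the usual norm maps on Milnor $K$-theory and Galois cohomology. The element $\tr(1)$ is the trace form \cite{Hoy}. In particular $\tr(1)=h$ for the algebra $k[i]=k\otimes\Q(i)$.
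\end{recoll}

\begin{lem}\label{lem:approx}
Let $k$ be a finitely generated field of characteristic $0$ and finite level. Let $\mathfrak a\subset\mathfrak b$ be graded ideals of $\KMW_*(k)/h$ with the same image in $H^*(k)$. Suppose that $\eta z\in\mathfrak b$ implies $z\in\mathfrak b$. Then $\mathfrak a=\mathfrak b$.
\end{lem}
\begin{proof}
The hypotheses give $\mathfrak b_d=\mathfrak a_d+\eta\mathfrak b_{d+1}$. Since $\mathrm{cd}_2(k)<\infty$, we have $I^d(k)=0$ for large $d$. We conclude by descending induction.
\end{proof}

\begin{recoll}\label{rec:R}
The category $\D(\R)$ consists of $2$-complete spectra with an action of $C_2$. The map $\rho$ vanishes over $\C$ for degree reasons, so it extends over the sign representation sphere $\cofib(C_{2+}\to\S)$. The extension has odd degree because $\rho\neq0$ in $H^1(\R)$. Thus $\Gm$ is the sign representation sphere and $\rho$ is its Euler class. The resulting exact sequence
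\[
P\{-1\}(\R)\xrightarrow{\ \rho\ }P(\R)\longrightarrow P(\C)
\]
shows that \emph{if $P$ is $r$-connective, every element of $P(\R)$ is divisible by $\rho^r$.}
\end{recoll}

\section{Recollections on the cohomology of \texorpdfstring{$\Z[1/2]$}{Z[1/2]}}

\begin{notation}\label{not:L}
Let $L_e$ be the real subfield of $\Q(\mu_{2^{e+2}})$. It is cyclic of degree $2^e$ over $\Q$, and it is cut out by the condition $\chi\equiv\pm1\pmod{2^{e+2}}$ on the cyclotomic character $\chi$. We have $L_{e+1}=L_e(\sqrt{u_e})$, where $u_0=2$ and $u_{e+1}=2+\sqrt{u_e}$. Put $B_e=\Spec\mathcal O_{L_e}[1/2]$ and $B=B_0=\Spec\Z[1/2]$. Then $u_e$ is a totally positive unit on $B_e$.

The norm of $1+\sqrt{u_e}$ to $L_e$ is $1-u_e$. This is $-1$ for $e=0$ and $-(1+\sqrt{u_{e-1}})$ for $e\geqslant1$. By induction, $-1$ is a norm from every $L_e$ to $\Q$.
\end{notation}

Let $S=\Spec\mathcal O_L[1/2]$ for a number field $L\subset\Q(\mu_{2^\infty})$, and let $S_\R=\Spec(L\otimes\R)$. We write $\RG_c(S,P)$ for the fiber of $\RG(S,P)\to\RG(S_\R,P)$. For an abelian sheaf $\cA$, we write $H^i_c(S,\cA)$ for its cohomology and $\partial\colon H^0(S_\R,\cA)\to H^1_c(S,\cA)$ for the boundary map.

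\begin{lem}\label{lem:c}
If $\cA$ is unipotent, then $H^i_c(S,\cA)=0$ for $i\ne1$. The dimension of $H^1_c(S,\F_2)$ is $[L:\Q]$. For a unipotent sheaf of spectra $P$ there is a natural exact sequence
\[
\pi_1\RG(S_\R,P)\longrightarrow H^1_c(S,\pi_1P)\xrightarrow{\ \iota\ }P(S)\longrightarrow P(S_\R)\longrightarrow H^1_c(S,\pi_0P).
\]
Up to sign, the two outer maps are given by taking stalks and applying $\partial$.
\end{lem}
\begin{proof}
The group $H^1(B)$ has basis $-1,2$. The map $H^i(B)\to H^i(\R)$ is bijective for $i\neq1$, by the computation of the Brauer group for $i=2$ and by Tate's theorem for $i\geqslant3$. Hence $H^*_c(B,\F_2)$ is one-dimensional and concentrated in degree $1$. The map $S\to B$ is a Galois cover whose group is a $2$-group, so pushforward along it preserves unipotence. The first two claims follow by dévissage. The Postnikov tower now gives $\pi_{i-1}\RG_c(S,P)=H^1_c(S,\pi_iP)$, and the displayed sequence is part of the long exact sequence of the fiber. The description of the outer maps follows from naturality for $P\leftarrow\tau_{\geqslant i}P\to\Sigma^i\pi_iP$.
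\end{proof}

In particular, a class in $P(\R)$ extends to $B$ as soon as its stalk is Galois invariant, and the extension is unique if $\pi_1P=0$.

\begin{lem}\label{lem:quadric}
Let $r\geqslant2$ and $U_r=\Spec\Z[t_1,\dots,t_r]/(1+\sum t_i^2)$. Let $P$ be unipotent on $B$.
\begin{enumerate}
\item If $P$ is $r$-connective and $\pi_rP$ is a constant sheaf of $\F_2$-vector spaces, then $P(B)\to P(U_r[1/2])$ is zero.
\item If $\pi_iP=0$ for $i\geqslant r$, then $P(\R)\to P(U_{r,\R})$ is injective.
\end{enumerate}
\end{lem}
\begin{proof}
The map $f\colon U_r[1/2]\to B$ is the complement of a smooth divisor in a smooth projective quadric, and its geometric fibers have the cohomology of an $(r-1)$-sphere. So $\mathrm Rf_*\F_2$ commutes with base change and has two cohomology sheaves $\F_2$, in degrees $0$ and $r-1$. Its extension class lies in $H^r(B)=\{0,\rho^r\}$. The scheme $U_{r,\R}$ has no real point and hence has finite cohomological dimension, so this class is $\rho^r$. We obtain an exact sequence
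\[
H^{i-r}(B)\xrightarrow{\rho^r}H^i(B)\to H^i(U_r)\to H^{i-r+1}(B)\xrightarrow{\rho^r}H^{i+1}(B).
\]
It shows that $H^i(U_r)=0$ for $i>r$ and that $H^r(B)\to H^r(U_r)$ is zero. The vanishing extends to unipotent coefficients. In case (1) we therefore have $P(U_r[1/2])=H^r(U_r[1/2],\pi_rP)$, and the claim follows.

The same sequence over $\R$ gives $H^*(U_{r,\R})=\F_2[\rho]/\rho^r$. So for unipotent $\cA$, the fiber of $\RG(\R,\cA)\to\RG(U_{r,\R},\cA)$ has no cohomology in degrees less than $r$. This implies (2).
\end{proof}

\section{Nilpotence of \texorpdfstring{$\eta$}{eta}}\label{sec:nil}

From now on we write $N=n+\varphi(n)$. We need two facts about the classical mod $2$ Adams spectral sequence of the sphere.

\begin{recoll}\label{rec:Adams}\leavevmode
\begin{enumerate}
\item The group $\Ext^{s,s+i}$ vanishes for $0<i<s+\varphi(s)$. This is the vanishing theorem of Adams \cite{Ada}; see also \cite[Theorem 3.4.5]{Rav}.
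\item Suppose that $4\mid n$. Then $\Ext^{n,n+N}=\Z/2$ by Adams periodicity \cite{Ada}. By Davis and Mahowald \cite[Theorem 1.1]{DM}, its generator detects the element of order two in the image of $J$ in $\pi_N\S$, which is cyclic of order $2^{v_2(n)+2}$.
\end{enumerate}
\end{recoll}

We use the vanishing line to turn Adams filtration into connectivity; compare \cite{Mat}.

\begin{prop}\label{prop:factor}
Let $n\geqslant1$. There exist an $N$-connective spectrum $E_n$ with finite homotopy groups and $2\pi_NE_n=0$, a map $E_n\to\S$ of Adams filtration at least $n$, and a class $x_n\in E_n\{-N\}(B)$, such that $\rho^{\varphi(n)}x_n$ maps to $\eta^n\in\S\{-n\}(B)$.
\end{prop}
\begin{proof}
Let $Y\to\S$ be the $n$-th stage of a minimal Adams resolution, and put $E_n=\tau_{\geqslant1}Y$. The Adams spectral sequence of $Y$ consists of the groups $\Ext^{s,*}$ with $s\geqslant n$. The function $s+\varphi(s)$ is strictly increasing. So Recollection \ref{rec:Adams}(1) shows that $E_n$ is $N$-connective and that $\pi_NE_n$ embeds in $\Ext^{n,n+N}$.

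By Lemma \ref{lem:reduce}(1), $\eta$ lifts to $\tau_{\geqslant1}\S$, so $\eta^n$ lifts to $(\tau_{\geqslant1}\S)^{\otimes n}$. The map of spectra $(\tau_{\geqslant1}\S)^{\otimes n}\to\S$ is a composite of $n$ maps that vanish in mod $2$ cohomology. It thus factors through $Y$, and then through $E_n$ by connectivity. We obtain a lift $\xi\in E_n\{-n\}(B)$ of $\eta^n$.

For $n\leqslant3$ we take $x_n=\xi$. For $n\geqslant4$, the sheaf $E_n\{-n\}$ is $\varphi(n)$-connective with $\varphi(n)\geqslant3$. By Recollection \ref{rec:R}, we can write $\xi_\R=\rho^{\varphi(n)}x$ with $x\in E_n\{-N\}(\R)$. The sheaf $\pi_0(E_n\{-N\})=(\pi_NE_n)(-N)$ is constant, since $\pi_NE_n$ is killed by $2$. By Lemma \ref{lem:c}, $x$ extends to a class $x_n$ over $B$, and the equality $\xi=\rho^{\varphi(n)}x_n$ can be checked over $\R$.
\end{proof}

\begin{thm}\label{thm:schemes}
Let $n\geqslant4$, and let $S$ be a scheme on which $-1$ is a sum of $\varphi(n)$ squares. Then $\eta^n=0$ in $\SHet(S)$.
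\end{thm}
\begin{proof}
It suffices to treat $S=U_{\varphi(n)}$, and by Lemma \ref{lem:reduce}(2) we may work in $\D(S)$. Apply Lemma \ref{lem:quadric}(1) to $E_n\{-n\}$.
\end{proof}

Over a field, transfers give a stronger result.

\begin{prop}\label{prop:fields}
Let $n\geqslant4$, and let $k$ be a field of characteristic $0$ with $s(k)<2^{\varphi(n)}$. Then $\eta^n=0$ in $\SHet(k)$.
\end{prop}
\begin{proof}
We may assume that $k$ is finitely generated, and work in $\D(k)$. Put $r=\varphi(n)$.

Let $S=\Spec\Z[i,1/2]$. By Lemma \ref{lem:c}, unipotent sheaves on $S$ have no cohomology above degree $1$. Hence $E_n\{1-N\}(S)=H^1(S)\otimes\pi_NE_n$. In this group $\rho x_n$ is the product of the Kummer class of $-1$ with the stalk of $x_n$. So $\rho x_n$ vanishes on $S$, and therefore on $k[i]$.

In $\KMW_*(k)/h$, let $\mathfrak b$ be the annihilator of $\rho$ and let $\mathfrak a$ be the image of the transfer from $k[i]$. We have $\mathfrak a\subset\mathfrak b$ because $\rho=h[i]$ over $k[i]$. The two ideals have the same image in $H^*(k)$, because
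\[
H^*(k[i])\xrightarrow{\tr}H^*(k)\xrightarrow{\rho}H^{*+1}(k)
\]
is exact. As $\eta$ is injective modulo $h$, Lemma \ref{lem:approx} gives $\mathfrak a=\mathfrak b$. Now $\rho^{r-1}\in\mathfrak b$ and $h=\tr(1)$, so $\rho^{r-1}=\tr(w)$ for some $w\in\KMW_{r-1}(k[i])$. Therefore $\rho^rx_n=\tr(w\cdot\rho x_n)=0$.
\end{proof}

\section{Nonvanishing of \texorpdfstring{$\eta^n$}{the powers of eta}}\label{sec:non}

Let $J=\fib(\psi^3-1\colon KO\to KO)$, with its unit map $\S\to J$. Its homotopy groups in positive degrees are finite, and $\pi_{4c-1}J=\Z/2^{v_2(c)+3}$ for $c\geqslant1$.

Suppose that $n\equiv0$ or $3\pmod4$, so that $N+1=4c$ for an integer $c$. Put
\[
P_n=(\tau_{[1,N]}J)\{-N\},
\]
and let $y_n\in P_n(B)$ be the image of $x_n$. The sheaf $P_n$ has no homotopy in positive degrees, and complex conjugation acts by $-1$ on the cyclic group $\pi_0P_n$. So $P_n(B)\subset P_n(\R)=\Z/2$, and we may regard $y_n$ as a map $\F_2\to P_n$. By Lemma \ref{lem:reduce}(1), for every $B$-scheme $X$,
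\begin{equation}\label{eq:detect}
\eta^n=0\text{ in }\SHet(X)\quad\Longrightarrow\quad\rho^{\varphi(n)}y_n=0\text{ in }P_n\{\varphi(n)\}(X).
\end{equation}

\begin{prop}\label{prop:real}
If $n\equiv0$ or $3\pmod 4$, then $\rho^ay_n\neq0$ over $\R$ for all $a\geqslant0$.
\end{prop}
\begin{proof}
We use the Atiyah--Segal theorem \cite{AS} for $KU$ and $KO$. It gives $KU(\R)=\Z_2[\lambda]/(\lambda^2-1)$, where $\lambda$ is the sign representation. Under the Thom isomorphism, $\rho^2$ acts as a unit multiple of $1-\lambda$. Hence the homomorphism $\omega\colon KU(\R)\to\Z_2$ with $\omega(\lambda)=-1$ kills all $\rho$-power torsion. In particular $\omega(h)=0$, so $\omega(\rho\eta)=-2$.

Suppose that $\rho^ay_n=0$. Then the image of $\rho^ax_n$ in $J\{a-N\}(\R)$ lifts to the $(a+1)$-connective sheaf $(\tau_{>N}J)\{a-N\}$. By Recollection \ref{rec:R}, it equals $\rho^{a+1}z$ for some $z\in J\{-4c\}(\R)$. Since $\rho^Nx_n$ maps to $(\rho\eta)^n$, the difference $(\rho\eta)^n-\rho^{4c}z$ is $\rho$-power torsion. Thus
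\[
\omega(\rho^{4c}z)=(-2)^n.
\]

The sum of $4c$ copies of the real sign representation has a spin structure. Its Thom isomorphism takes the image of $z$ in real $K$-theory to an element of
\[
KO^{-4c}(BC_2)=\pi_{4c}KO\otimes_{\Z_2}\Z_2[\lambda]/(\lambda^2-1).
\]
Let $f\in\Z_2[\lambda]/(\lambda^2-1)$ be its complexification, divided by the Bott class. Then $\omega(\rho^{4c}z)$ is a unit multiple of $2^{2c}\omega(f)$. The stalk of $z$ lies in the finite group $\pi_{4c}J$, so $f$ has augmentation zero.

If $4\mid n$, then $2c=n$ and $f\in(1-\lambda)\Z_2$. If $n\equiv3\pmod4$, then $2c=n-1$ and $c$ is odd. In that case $\pi_{4c}KO\to\pi_{4c}KU$ is multiplication by $2$, so $f\in2(1-\lambda)\Z_2$. In both cases $2^{n+1}$ divides $\omega(\rho^{4c}z)$, a contradiction.
\end{proof}

\begin{cor}\label{cor:sharp}
For $n\geqslant4$, the map $\eta^n$ is not null over $U_{\varphi(n)+1,\R}$.
\end{cor}
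\begin{proof}
We may increase $n$, without changing $\varphi(n)$, until $n\equiv0$ or $3\pmod4$. Now combine \eqref{eq:detect}, Proposition \ref{prop:real}, and Lemma \ref{lem:quadric}(2) for the sheaf $P_n\{\varphi(n)\}$.
\end{proof}

Over a general field, a class such as $\rho^{\varphi(n)}y_n$ could be hit by many differentials in the descent spectral sequence. We exclude all of them at once by comparison with a few test fields.

Fix $e\geqslant0$, and write $L=L_e$ and $u=u_e$. For each real place $v$ of $L$, choose a real closure $R_v\subset\overline\Q$ of $L$ at $v$. Choose an element of a $2$-Sylow subgroup of $\Gal(\overline\Q/L(i))$ that moves $\sqrt u$, and let $F$ be its fixed field. Then $\Gal(\overline\Q/F)\cong\Z_2$, and $H^*(F)$ has basis $1,u$.

\begin{thm}\label{thm:test}
Let $P$ be a bounded unipotent sheaf on $B_e$, and let $y\colon\F_2\to P$ be a map. Assume that
\begin{enumerate}
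\item[(a)] no group $P(R_v)$ contains a nonzero element killed by a power of $\rho$;
\item[(b)] $u\cdot y\neq0$ in $P\{1\}(F)$.
\end{enumerate}
Then $y\colon H^m(k)\to P\{m\}(k)$ is injective for every field $k\supset L$ and every $m\geqslant0$.
\end{thm}
\begin{proof}
\emph{Step 1: motivic cohomology of the base.}
Let $A=H^*(B_e)$. By Lemma \ref{lem:c}, the map $A^d\to\bigoplus_vH^d(R_v)$ is bijective for $d\geqslant2$. For $d=1$ it is surjective with one-dimensional kernel, and this kernel contains $u$. Thus
\begin{equation}\label{eq:A}
A^d\xrightarrow{\ \sim\ }\bigoplus_vH^d(R_v)\oplus H^d(F)\qquad(d\geqslant1).
\end{equation}

We work in the Nisnevich category $\SH(B_e)$ and write $\pi_t(X)_d=[\Sigma^t\S,X\{d\}]$. An object is \emph{cellular} if it lies in the localizing subcategory generated by the spheres $\S\{d\}$. Let $H$ be the mod $2$ motivic cohomology spectrum. We use three results of Spitzweck \cite[Theorem 3.9, Corollary 11.4, Theorem 11.24]{Spi}:
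\begin{itemize}
\item in weight $w$, $H$ represents Zariski cohomology with coefficients in $\tau^{\leqslant w}\mathrm R\varepsilon_*\F_2$, where $\varepsilon$ is the map from the étale site to the Zariski site;
\item $H$ is cellular;
\item $H\otimes H$ is the free $H$-module on the usual monomials in the $\tau_i$ and $\xi_i$.
\end{itemize}
Since $B_e$ has dimension one and $A\to H^*(L)$ is injective by \eqref{eq:A}, the first result gives $\pi_*(H)_*=A[\tau]$. Here $A^d=\pi_0(H)_d$ and $\tau\in\pi_1(H)_1$. Put $\bar H=\fib(\S\to H)$. Every monomial other than $1$ lies in some $\pi_t$ with $t\geqslant1$. So $H\otimes\bar H^{\otimes s}$ is a sum of $H$-modules $\Sigma^tH\{w\}$ with $t\geqslant0$, finitely many for each $t$.

For any field $k\supset L$, let $\S_k\in\SH(B_e)$ be the pushforward of the unit of $\SH(k)$. Pushforward preserves colimits, so it satisfies the projection formula for cellular objects. Hence $\pi_*(\S_k\otimes H)_*=H^*(k)[\tau]$. Regard $P$ as an object of $\SH(B_e)$ through the right adjoint of $\SH(B_e)\to\D(B_e)$. The sheaf $\F_2$ becomes $H[\tau^{-1}]$, so $P$ is a finite extension of shifts of $H[\tau^{-1}]$. By dévissage, $\pi_0(\S_k\otimes P)_d=P\{d\}(k)$.

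\emph{Step 2: an object with injective homology.}
We claim that $[u]\colon\S_F\to\S_F\{1\}$ extends over $\S_F\to\S_{\overline\Q}$. It suffices to prove the corresponding statement in $\SH(F)$. There $\S_{\overline\Q}$ is the colimit of the self-dual objects $\S_{F_j}$, where $F_j/F$ has degree $2^j$. We have $[\S_{F_j},\Gm]=\KMW_1(F_j)=F_j^\times$, since $I^2(F_j)=0$. The transition maps are the norms, which are surjective because $\mathrm{Br}(F_j)=0$. The Milnor sequence proves the claim.

Using the composites $\S_{R_v}\to\S_{\overline\Q}\to\S_F\{1\}$, define
\[
\mathcal I=\cofib\Big(\bigoplus_v\S_{R_v}\longrightarrow\bigoplus_v\S_{R_v}[\rho^{-1}]\oplus\S_F\{1\}\Big).
\]
The displayed map is injective on $H$-homology. Therefore $\pi_*(\mathcal I\otimes H)_*=V[\tau]$, where
\[
V=\operatorname{coker}\Big(\bigoplus_v\F_2[\rho]\longrightarrow\bigoplus_v\F_2[\rho^{\pm1}]\oplus H^{*+1}(F)\Big),\qquad 1_v\longmapsto(1_v,u).
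\]
We have $V_d=0$ for $d>0$. The group $V_0=\F_2$ is generated by the common class of $u$ and the $1_v$. For $d>0$ we have $V_{-d}=\bigoplus_v\F_2\rho^{-d}\oplus H^{1-d}(F)$. By \eqref{eq:A}, all pairings $A^d\times V_{-d}\to V_0$ are perfect. So $V$ is the graded dual of $A$, and
\[
\Hom_A(W,V)=\Hom_{\F_2}(W_0,\F_2)
\]
for every graded $A$-module $W$. In particular, $V$ is injective.

\emph{Step 3: realizing a linear form.}
Fix $k\supset L$ and $0\neq\alpha\in H^m(k)$. Let $M\to\S_k\{m\}$ be the cellular approximation. It induces isomorphisms on $\pi_*(-\otimes Y)_*$ for all cellular $Y$, in particular for $H$ and $P$. So $\pi_*(M\otimes H)_*=W[\tau]$ with $W_d=H^{m+d}(k)$.

Let $Y$ be an $H$-module such that each $\pi_t(Y)_*$ is an injective $A$-module. The universal coefficient spectral sequence for the cellular $H$-module $M\otimes H$ \cite[Proposition 7.7]{DI} starts from
\[
\Ext_{A[\tau]}(W[\tau],\pi_*(Y)_*)=\Ext_A(W,\pi_*(Y)_*).
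\]
It is concentrated on one line, so
\begin{equation}\label{eq:UCT}
[\Sigma^tM,Y]=\Hom_A(W,\pi_t(Y)_*).
\end{equation}
By Steps 1 and 2, this applies to $Y_s=\mathcal I\otimes H\otimes\bar H^{\otimes s}$, and $\pi_{-1}(Y_s)_*=0$.

Put $T_s=\cofib(\bar H^{\otimes s}\to\S)$, so that $T_1=H$. Choose a linear form on $W_0$ that is nonzero on $\alpha$. By \eqref{eq:UCT} it defines a map $f_1\colon M\to\mathcal I\otimes T_1$. The obstruction to lifting a map $f_s\colon M\to\mathcal I\otimes T_s$ to $\mathcal I\otimes T_{s+1}$ lies in $[\Sigma^{-1}M,Y_s]=0$. We thus obtain a compatible sequence $(f_s)$.

Now let $Y$ be any finite extension of $H$-modules. Sufficiently long composites in the tower $(\bar H^{\otimes s}\otimes Y)_s$ are null, so $\pi_0(\mathcal I\otimes Y)_0\cong\lim_s\pi_0(\mathcal I\otimes T_s\otimes Y)_0$. Hence the $f_s$ induce maps
\[
f_Y\colon\pi_0(M\otimes Y)_0\longrightarrow\pi_0(\mathcal I\otimes Y)_0
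\]
that are natural in $Y$. Composing with the multiplication $T_1\otimes H\to H$ shows that $f_H$ is the chosen linear form. Thus $f_H(\alpha)$ is the class of $u$ in $V_0$.

\emph{Step 4: conclusion.}
By naturality for $H\to H[\tau^{-1}]\xrightarrow{y}P$, the element $f_P(\alpha\cdot y)$ is the image of $(0,u\cdot y)$ in the exact sequence
\[
\bigoplus_vP(R_v)\longrightarrow\bigoplus_v\big(P\{*\}(R_v)[\rho^{-1}]\big)_0\oplus P\{1\}(F)\longrightarrow\pi_0(\mathcal I\otimes P)_0.
\]
If $\alpha\cdot y=0$, then $(0,u\cdot y)$ is the image of a family of $\rho$-power torsion elements. This family is zero by (a), so $u\cdot y=0$. This contradicts (b).
\end{proof}

\begin{prop}\label{prop:lower}
Let $n\geqslant1$, and let $k$ be a field of characteristic $0$ with $s(k^{(n)})\geqslant2^{\varphi(n)}$. Then $\eta^n\ne0$ in $\SHet(k)$.
\end{prop}
\begin{proof}
If $4\nmid n$, replace $n$ by $4\lfloor n/4\rfloor+3$. Write $N+1=4c$ and $e=v_2(c)$. Then $e=0$ if $n$ is odd, and $e=v_2(n)-1$ otherwise. In both cases $k^{(n)}=kL_e$, so we may assume that $k\supset L_e$.

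We apply Theorem \ref{thm:test} to $P_n$ and $y_n$. Condition (a) follows from Proposition \ref{prop:real}, since $P_n(R_v)=\Z/2$. For (b), note that $\chi^2\equiv1\pmod{2^{e+3}}$ over $L_e$ and that $1-N$ is even. So the sheaf
\[
\cA=\pi_1(P_n\{1\})=\Z/2^{e+3}(1-N)
\]
is constant over $F$, and $y_n\colon H^1(F)\to H^1(F,\cA)$ is injective. The map $H^1(F,\cA)\to P_n\{1\}(F)$ is also injective, because $F$ has cohomological dimension one. This proves (b).

By hypothesis $\rho^{\varphi(n)}\ne0$ in $H^*(k)$. So $\rho^{\varphi(n)}y_n\neq0$ over $k$, and we conclude by \eqref{eq:detect}.
\end{proof}

\begin{cor}\label{cor:qcqs}
Over a quasi-compact quasi-separated scheme $S$, the map $\eta$ is nilpotent in $\SHet(S)$ if and only if no residue field of $S$ is formally real.
\end{cor}
\begin{proof}
If $k$ is formally real, so is every $k^{(n)}$, and Proposition \ref{prop:lower} shows that $\eta$ is not nilpotent over $k$. Conversely, $-1$ is a sum of squares in any ring without formally real residue fields \cite[Theorem 4.3.7]{BCR}. By Theorem \ref{thm:schemes}, $\eta$ is then nilpotent on each member of a finite affine cover of $S$. If $\eta^a$ vanishes on an open subset $U$ and $\eta^b$ vanishes on an open subset $U'$, then $\eta^{a+b}$ vanishes on $U\cup U'$ by Mayer--Vietoris.
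\end{proof}

\section{The critical level}\label{sec:crit}

It remains to prove vanishing when $4\mid n$ and the level becomes small only over $k^{(n)}$. Throughout this section $4\mid n$, and
\[
m=n-1,\qquad e=v_2(n)-1\geqslant1,\qquad L=L_e,\qquad L'=L_{e-1},\qquad u=u_{e-1}.
\]
Thus $N=2n-1$ and $L=L'(\sqrt u)$. For a field $k$ of characteristic $0$ we put $k'=k\otimes L'$. The algebra $k\otimes L$ is a product of copies of $k^{(n)}$.

We will write $\eta^n$ as a product of two classes. One of them vanishes over fields of level at most $2$, and the other is a sum of transfers from such fields, modulo $\eta$ and $h$. We begin with the former.

\begin{prop}\label{prop:eps}
Let $P=(\tau_{\geqslant N}\S)\{-N\}$. There are classes $x\in P(B)$ and $\epsilon\in P\{1\}(B)$ such that:
\begin{enumerate}
\item $\rho^mx$ maps to $\eta^n$, and $hx=0$;
\item $\eta\epsilon=0$, and $\epsilon$ vanishes on $U_2[1/2]$;
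\item $[u]x=\epsilon$ over $B_{e-1}$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $x'\in P(B)$ be the image of $x_n$. Its stalk in $\pi_N\S$ has Adams filtration at least $n$. By Recollection \ref{rec:Adams}, this stalk equals $2^{e+2}\sigma$ for some $\sigma$ with $2^{e+3}\sigma=0$. The transfer $P(\C)\to P(\R)$ is invariant under complex conjugation, which acts by $-1$ on $P(\C)$. So $2\tr(\sigma)=0$, and
\[
hx'_\R=\tr(2^{e+2}\sigma)=0.
\]
Lift $x'_\R$ to a section over $\R$ of the unipotent sheaf $\fib(h\colon P\to P)$. Over $\Q(i)$ we have $h=2$, so there $\pi_0\fib(h)$ is a Tate twist of the group $\pi_{N+1}((\tau_{\geqslant N}\S)/2)$. This group is killed by $4$, so $\Gal(\overline\Q/\Q(i))$ acts trivially. The stalk of our lift is also fixed by complex conjugation, and is therefore Galois invariant. By Lemma \ref{lem:c} the lift extends to $B$. Let $x\in P(B)$ be the image of an extension. Then $hx=0$. Moreover $\rho^mx=\rho^mx'$, since this holds over $\R$ and $\pi_1(P\{m\})=0$.

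(2) Let $Z=(\Sigma^N\S/2^{e+3})\{1-N\}$. This sheaf is $1$-connective, with
\[
\pi_1Z=\cA:=\Z/2^{e+3}(1-N),\qquad\pi_2Z=\F_2,
\]
and $\sigma$ extends to a map $Z\to P\{1\}$. Complex conjugation acts trivially on $\cA$. In the notation of Lemma \ref{lem:c}, put $\epsilon_0=\iota\partial(1)\in Z(B)$, and let $\epsilon$ be its image in $P\{1\}(B)$.

By naturality, $\eta\epsilon_0$ lies in the image of $\iota\partial$ for the sheaf $Z\{-1\}$. But $\pi_1(Z\{-1\})=\F_2$ is constant, so this $\partial$ is zero. Hence $\eta\epsilon_0=0$. Next, $\epsilon_0$ maps to zero in $H^1(B,\cA)$, so it lifts to $\tau_{\geqslant2}Z$. It thus vanishes on $U_2[1/2]$ by Lemma \ref{lem:quadric}(1).

(3) Write $S=B_{e-1}$. Since $hx=0$, the map $x$ factors through the unipotent sheaf $\S/h$, whose $\pi_0$ is $\F_2$. The class $[u]\in(\S/h)\{1\}(S)$ vanishes on $S_\R$, where $[u]=h[\sqrt u]$. So it equals $\iota(\tilde u)$ for some $\tilde u\in H^1_c(S,\F_2)$ lifting $u\in H^1(S)$. The functor $H^1_c(S,-)$ is exact on unipotent sheaves, so the inclusion $\F_2\subset\cA$ lets us view $\tilde u$ in $H^1_c(S,\cA)$. As the stalk of $x$ is $2^{e+2}\sigma$, naturality of $\iota$ shows that $[u]x$ is the image of $\iota(\tilde u)\in Z(S)$. It remains to prove that $\iota(\tilde u)=\epsilon_0$ in $Z(S)$.

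The integer $1-N$ is twice an odd number. Hence an element of $\Gal(\overline\Q/L')$ acts on $\cA$ by $1$ if it fixes $\sqrt u$, and by $1+2^{e+2}$ otherwise. So $u$ becomes a coboundary in $\cA$, and $\tilde u=\partial(a)$ for some $a=(a_v)\in H^0(S_\R,\cA)$. The reduction of $a$ modulo $\F_2$ is killed by $\partial$, so it comes from $H^0(S,\cA/\F_2)$. In particular, all the $a_v$ have the same parity. Suppose that they are even. Since $2\cA$ is constant on $S$, we can subtract a global section and arrange that $a\in H^0(S_\R,\F_2)$. Then $u=0$ in $H^1(S)$, which is false. So all the $a_v$ are odd.

Finally, every element of $2H^0(S_\R,\cA)$ is the stalk of a transfer from $\C$, and so lifts to $\pi_1\RG(S_\R,Z)$. By Lemma \ref{lem:c} it is killed by $\iota\partial$. Thus $\iota(\tilde u)=\iota\partial(1,\dots,1)=\epsilon_0$.
\end{proof}

We turn to the second factor. From now on, integral motivic cohomology $H^{p,w}$ and Milnor $K$-theory are localized at $2$, and $\beta$ denotes the integral Bockstein.

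\begin{recoll}\label{rec:BL}
Let $Y'\to Y$ be a smooth surjection of smooth schemes over a field of characteristic $0$, with \v{C}ech nerve $\cX$. By Voevodsky's theorem \cite[\S\S6--7]{V2}, the map
\[
H^{p,w}(\cX)\longrightarrow H^p_{\et}(Y,\Z_{(2)}(w))
\]
is bijective for $p\leqslant w+1$. For $p=w+2$ it is injective, and its image consists of the classes that vanish at the generic points of $Y'$. The same statements hold with $\F_2$-coefficients for $p\leqslant w$ and $p=w+1$ respectively. For a field $k$ we get $H^{w+1}_{\et}(k,\Z_{(2)}(w))=0$, so that
\[
\beta\colon H^{w+1}(k)\longrightarrow H^{w+2}_{\et}(k,\Z_{(2)}(w))
\]
is injective.
\end{recoll}

Let $G=\Gal(L/\Q)$, and let $\theta\in H^2(G,\Z)$ be a generator. Write $\check Y$ for the \v{C}ech nerve of $Y\otimes L\to Y$, and $\check k$ when $Y=\Spec k$. The motivic cohomology of $\check Y$ is the hypercohomology of $G$ acting on the motivic complexes of $Y\otimes L$. In particular, $\theta$ gives a class in $H^{2,0}(\check Y)$. Let $Q$ be the conic $t_0^2+t_1^2+t_2^2=0$ over $\Q$.

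\begin{lem}\label{lem:cyclic}
Let $k$ be a field of characteristic $0$, and let $d\geqslant0$.
\begin{enumerate}
\item The sequence $\KM_d(k\otimes L)\xrightarrow{\tr}\KM_d(k)\xrightarrow{\theta}H^{d+2,d}(\check k)\to0$ is exact.
\item The map $\theta\colon H^{d+2,d+1}(Q_k)\to H^{d+4,d+1}(\check Q_k)$ is surjective.
\item Let $\alpha\in H^{d+1}(k)$ vanish over $k\otimes L$. Then $\beta\alpha=b\theta$ in étale cohomology for some $b\in\KM_d(k)$. For every such $b$, there is $z\in\KM_d(k')$ with $b=\tr(z)$ and $\alpha=\tr(zu)$.
\end{enumerate}
\end{lem}
\begin{proof}
The class $\theta$ is represented by an exact sequence $0\to\Z\to\Z[G]\to\Z[G]\to\Z\to0$. If a complex $D$ of $G$-modules has no cohomology above degree $p$, this gives an exact sequence
\[
H^p(D)\xrightarrow{\tr}H^p(G,D)\xrightarrow{\theta}H^{p+2}(G,D)\to0.
\]
For (1), take the motivic complex of $k\otimes L$ of weight $d$, with $p=d$. For (2), take that of $Q_k\otimes L$ of weight $d+1$, with $p=d+2$. In both cases Recollection \ref{rec:BL} identifies the middle term.

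In (3), the existence of $b$ follows from (1) and Recollection \ref{rec:BL}. The class $2\theta$ is inflated from a generator of $H^2(\Gal(L'/\Q),\Z)$, and $b\cdot2\theta=2\beta\alpha=0$. Part (1) for $L'$, together with Recollection \ref{rec:BL}, gives $b=\tr(z)$. Over $L'$ we have $\theta=\beta u$. Hence $\beta\alpha=\tr(z\cdot\beta u)=\beta\tr(zu)$, and we conclude by injectivity of $\beta$.
\end{proof}

\begin{prop}\label{prop:conic}
Let $k$ be a field of characteristic $0$ such that $\rho^m=0$ in $H^m(k\otimes L)$. Then $\beta(\rho^m)=b\theta$, where $b\in\KM_{m-1}(k)$ is a sum of transfers from finite extensions of level at most $2$.
\end{prop}
\begin{proof}
Put $d=m-1$. Let $\cX$ be the \v{C}ech nerve over $\Q$ of the projective quadric defined by a sum of $2^m$ squares. By Recollection \ref{rec:BL}, there is a class $\delta\in H^{m,d}(\cX,\F_2)$ with $\tau\delta=\rho^m$. Define
\[
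\gamma=\beta\Sq^2\Sq^1\delta\in H^{d+5,d+1}(\cX).
\]
We use the following properties of motivic Steenrod operations \cite{V1}. The operation $\Sq^1$ is a derivation, and
\[
\Sq^2(ab)=\Sq^2(a)b+a\Sq^2(b)+\tau\Sq^1(a)\Sq^1(b).
\]
We have $\Sq^1\tau=\rho$ and $\Sq^2\tau=0$. Both operations vanish on the Milnor $K$-theory of a field, and $\Sq^2$ is the square in bidegree $(2,1)$. It follows that both commute with multiplication by $\rho$ and $\tau^4$. Modulo $2$ we find
\[
\tau^4\gamma=\rho^m\Sq^1\Sq^2\Sq^1(\tau^3)=\rho^{m+4}.
\]
So $\gamma$ has nonzero image in étale cohomology.

Let $C$ be the cone of the structure map $p\colon M(Q)\to\Z_{(2)}$ in Voevodsky's category of motives over $\Q$. The fundamental class $\Z_{(2)}(1)[2]\to M(Q)$ has zero composite with $p$, so it lifts to a map $\kappa\colon\Z_{(2)}(1)[3]\to C$. This map is an isomorphism over any field that splits $Q$, and hence after étale sheafification. For a smooth simplicial scheme $Y$, put $C(Y)=\Hom(M(Y),C(d)[d+2])$. Duality for $Q$ gives a natural exact sequence
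\begin{equation}\label{eq:conic}
H^{d+4,d+1}(Y\times Q)\xrightarrow{p_*}H^{d+2,d}(Y)\xrightarrow{q}C(Y)\longrightarrow H^{d+5,d+1}(Y\times Q).
\end{equation}

Take $Y=\cX$. The class $\kappa\gamma\in C(\cX)$ is nonzero, because its étale image is. The conic $Q$ maps to our quadric, so $\cX\times Q\simeq Q$, and the last term of \eqref{eq:conic} vanishes for dimension reasons. The group $H^{d+2,d}(\cX)$ embeds in
\[
H^{m+1}_{\et}(\Q,\Z_{(2)}(d))=H^m(\Q,\Q_2/\Z_2(d))=H^m(\R,\Q_2/\Z_2(d)),
\]
where the last equality holds because $m\geqslant3$. It thus has order at most $2$, and it contains the nonzero class $\beta\delta$. We conclude that
\begin{equation}\label{eq:key}
q(\beta\delta)=\kappa\gamma.
\end{equation}

By hypothesis our quadric has a point over $k\otimes L$, which gives a map $\check k\to\cX$. We pull all classes back to $\check k$. By Lemma \ref{lem:cyclic}(1), $\beta\delta=b_0\theta$ for some $b_0\in\KM_d(k)$. The class $\theta$ comes from the constant simplicial scheme $BG$, whose mod $2$ motivic cohomology $H^*(G,\F_2)\otimes H^*(\Q)[\tau]$ has no $\tau$-torsion. There $\tau\Sq^2\theta=\Sq^2(\tau\theta)=(\tau\theta)^2$, so $\Sq^2\theta=\tau\theta^2$. On $\check k$ we therefore have
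\[
\gamma=\beta\Sq^2(b_0\theta)=\beta(\tau b_0\theta^2)=\{-1\}\,b_0\,\theta^2.
\]
Since $-1$ is a norm from $L$ (Notation \ref{not:L}), we have $\{-1\}\theta=0$. Thus $\gamma=0$ on $\check k$.

By \eqref{eq:conic} and \eqref{eq:key}, the class $\beta\delta$ on $\check k$ lies in the image of $p_*$. Lemma \ref{lem:cyclic}(2) gives $\beta\delta=p_*(z)\theta$ for some $z\in H^{d+2,d+1}(Q_k)$. This group is generated by the pushforwards of the groups $\KM_d(k(t))$, where $t$ runs through the closed points of $Q_k$. The fields $k(t)$ have level at most $2$, so $b=p_*(z)$ has the required form.
\end{proof}

\begin{prop}\label{prop:critical}
Let $4\mid n$, and let $k$ be a field of characteristic $0$ with $s(k^{(n)})<2^{n-1}$. Then $\eta^n=0$ in $\SHet(k)$.
\end{prop}
\begin{proof}
We may assume that $k$ is finitely generated. It is not formally real, since $L$ is totally real. By Lemma \ref{lem:reduce}(2), we may work in $\D(k)$.

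In $\KMW_*(k)/h$, let $\mathfrak b$ be the kernel of restriction to $k\otimes L$. Let $\mathfrak a$ be the ideal of elements $\tr(w[u])$ with $w\in\KMW_*(k')$. Since $u$ is a square in $k'\otimes L$, base change gives $\mathfrak a\subset\mathfrak b$. The two ideals have the same image in $H^*(k)$ by Lemma \ref{lem:cyclic}(3). So $\mathfrak a=\mathfrak b$ by Lemma \ref{lem:approx}.

Choose $b$ as in Proposition \ref{prop:conic}. Lemma \ref{lem:cyclic}(3) provides $w_0\in\KMW_{m-1}(k')$ with $\tr(w_0)=b$ and $\tr(w_0[u])=\rho^m$ in $H^*(k)$. Modulo $h$, the difference $\rho^m-\tr(w_0[u])$ lies in $\mathfrak b$ and is divisible by $\eta$. It therefore lies in $\eta\mathfrak b=\eta\mathfrak a$. Adding a multiple of $\eta$ to $w_0$, we obtain $w$ such that
\[
\rho^m\equiv\tr(w[u])\pmod h,\qquad\tr(w)\equiv b\pmod{(\eta,h)}.
\]
With $x$ and $\epsilon$ as in Proposition \ref{prop:eps}, the projection formula gives
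\[
\rho^mx=\tr(w\cdot[u]x)=\tr(w)\,\epsilon.
\]
The class $\epsilon$ vanishes over fields of level at most $2$, so it is killed by every transfer from such a field. It is killed by $h$, which is a transfer from $k[i]$, and by $\eta$. Hence $\tr(w)\epsilon=0$, and so $\eta^n=0$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $k$ be a field of characteristic different from $2$, and let $n\geqslant1$. Then $\eta^n=0$ in $\SHet(k)$ if and only if $s(k^{(n)})<2^{\varphi(n)}$.
\end{thm}
\begin{proof}
For $n\leqslant3$ both statements are false, since $\varphi(n)=0$ and $\eta^3\neq0$ \cite[Theorem 4.2]{MT}. Let $n\geqslant4$. In positive characteristic $s(k)\leqslant2$, and both statements are true by Theorem \ref{thm:schemes}. In characteristic $0$, the condition is necessary by Proposition \ref{prop:lower}. It is sufficient by Proposition \ref{prop:fields} if $4\nmid n$, and by Proposition \ref{prop:critical} if $4\mid n$.
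\end{proof}

\begin{exmpl}
The level of $k$ alone does not determine the order of $\eta$. The function field of $U_{8,\R}$ has level $8$ by a theorem of Pfister \cite[Chapter XI]{Lam}, and it contains $\sqrt2$. Over this field $\eta^4\neq0$ and $\eta^5=0$.

Now let $k$ be the function field of $t_1^2+\dots+t_7^2+2=0$ over $\Q$, so that $s(k)\leqslant8$. If $s(k)<8$, the subform theorem \cite[Chapter X]{Lam} would make the forms $8\langle1\rangle$ and $7\langle1\rangle\perp\langle2\rangle$ similar over $\Q$. Their discriminants differ, so $s(k)=8$. In $k(\sqrt2)$, however, $-1$ is a sum of seven squares, and hence of four. Over this field $k$ we have $\eta^4=0$.
\end{exmpl}

\end{document}
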